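# Spontaneous symmetry breaking and a sharp law for ghost states in the $\mathcal{PT}$-symmetric fractional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ghost states of the fractional nonlinear Schrödinger (FNLS) equation with a $\mathcal{PT}$-symmetric potential $g^2+ig'$ have so far been found numerically. We prove their existence and determine the imaginary part of their propagation constant $\beta$. For every Lévy index $1<\alpha<2$, every dimension $d$, and two wells at a large distance $L$, we classify all low-power stationary states near the single-well eigenvalue. The fundamental soliton undergoes a supercritical pitchfork bifurcation. On the new branches, $\operatorname{Im}\beta=(K+O(L^{-1}))L^{-2d-2\alpha-1}\Theta$, where $\Theta$ is the power imbalance and $K$ is a single-well integral independent of the saturation. We show that $K\ne0$ for generic wells at each $\alpha$, and for almost all parameters of the one-dimensional sech model. Specially tuned fractional wells, however, carry true asymmetric solitons. For $\alpha=2$, $d=1$, we exclude ghost states by an explicit inequality valid at every separation.

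**An asymmetric beam in a medium with gain and loss usually gains or loses net power. One class of potentials avoids this under ordinary diffraction, and computations indicate that fractional diffraction destroys the balance. This paper proves both effects in explicit regimes. Under ordinary diffraction, a momentum identity keeps the propagation constant real. Under fractional diffraction, the identity fails, and the slope of the algebraic tail that each well casts on the other produces a net gain or loss.**

## 1. Introduction

$\mathcal{PT}$-symmetric operators can have real spectra [1], and their nonlinear counterparts support families of symmetric solitons [2]. Spontaneous symmetry breaking (SSB) into true asymmetric solitons is generically obstructed [3]. One finds instead *ghost states*, which solve the stationary equation with a nonreal propagation constant [4,5]. Yang [6] discovered that the Wadati potentials $g^2+ig'$ are an exception. Their behavior is tied to a first integral [7] and an intertwining operator [8]. Formal and numerical studies of nearby potentials appear in [9,10].

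For fractional diffraction [11], Li, Malomed and Mihalache [12] observed that SSB in a Wadati potential produces ghost states. Zhong, Wang, Li and Yan [13] found the same for saturable nonlinearity. They asked why the ghosts require fractional diffraction and whether they occur in higher dimensions. Related two-dimensional models were later computed in [14,15].

These results on fractional ghost states are numerical. The closest rigorous results that we know concern distant real wells with $\alpha=2$ [16] and symmetric branches emerging from simple eigenvalues [17]. We use the two-mode strategy of [16]. Its leading order has only real propagation constants. If $\kappa$ is the tunneling rate, $\operatorname{Im}\beta$ first appears at order $\kappa^2/L$. The main work is to isolate this term and prove that it is nonzero.

Section 2 introduces the model and its single-well mode. Section 3 proves the bifurcation theorem. Section 4 decides when the asymmetric states are ghosts, and Sec. 5 discusses the scope of the results.

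## 2. The $\mathcal{PT}$-symmetric fractional model

Let $\Lambda=(-\nabla^2)^{\alpha/2}$ on $\mathbb R^d$. The stationary problem associated with $i\psi_z-\Lambda\psi+V\psi+f(|\psi|^2)\psi=0$ is

$$-\Lambda\phi+V\phi+f(|\phi|^2)\phi=\beta\phi,\qquad 0\neq\phi\in H^\alpha,\quad\beta\in\mathbb C.\tag{1}$$

Here $f$ is real, smooth and bounded, with $f(0)=0$ and $f'(0)=1$. The main example is $f(I)=I/(1+SI)$ with $S>0$. The states constructed below are uniformly small, so truncating $f$ also gives them for the Kerr law.

With $\mathbf e=(1,0,\dots,0)$, the potential is

$$V=g^2+i\partial_1g,\qquad g(x)=g_0(x+L\mathbf e/2)+g_0(x-L\mathbf e/2).$$

The hump $g_0$ is real, even and smooth, and it decays exponentially with its derivatives. The model of [13] has $d=1$, $g_0=V_0\operatorname{sech}(x/w_0)$ and $L=2x_0$. The power and its imbalance are

$$P=\int|\phi|^2,\qquad \Theta=\frac1P\Big(\int_{x_1<0}|\phi|^2-\int_{x_1>0}|\phi|^2\Big).$$

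Write $\mathcal{PT}u(x)=\overline{u(-x)}$ and $(u,v)=\int uv$, **without** conjugation. Products and conjugates of $\mathcal{PT}$-symmetric functions are $\mathcal{PT}$-symmetric, and their integrals are real. Put

$$U=g_0^2+i\partial_1g_0,\qquad s=d+\alpha,\qquad \rho=\langle x\rangle^{-s},\qquad X=L^2\cap L^\infty,$$

where $\langle x\rangle=(1+|x|^2)^{1/2}$.

We call $g_0$ *admissible* if $-\Lambda+U$ has an eigenvalue $\lambda>0$ whose eigenspace is spanned by one $\mathcal{PT}$-symmetric function $\varphi$ with

$$(\varphi,\varphi)=1,\qquad m:=\lambda^{-1}(U,\varphi)>0,\qquad \gamma:=\int|\varphi|^2\varphi^2>0 .$$

**Proposition 1.** *Let $1<\alpha\le2$ and $g_0=V_0\prod_j\operatorname{sech}(x_j/w_0)$. For $d=1$, this hump is admissible whenever $V_0w_0\ge1$. For $d\ge2$ and fixed $w_0$, it is admissible for all large $V_0$.*

*Proof.* With $\xi_j=\pi w_0k_j/2$, the Fourier transforms of $\operatorname{sech}$ and $\operatorname{sech}^2$ give

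$$\hat U(k)=V_0^2\prod_j\frac{2w_0\xi_j}{\sinh\xi_j}\cdot\Big[1-\frac{\tanh\xi_1}{V_0w_0}\prod_{j\ge2}\frac{\pi\tanh\xi_j}{2\xi_j}\Big].$$

This is strictly positive if $V_0w_0\ge(\pi/2)^{d-1}$. The compact operator $(\lambda+\Lambda)^{-1/2}U(\lambda+\Lambda)^{-1/2}$ then has a strictly positive kernel in Fourier space. By Jentzsch's theorem [18], the spectral radius $r(\lambda)$ of such an operator is an algebraically simple eigenvalue with positive left and right eigenfunctions.

The function $r$ is continuous, strictly decreasing, and tends to zero at infinity. Applying the operator to $1_{|k|<1}(\lambda+|k|^\alpha)^{-1/2}$ gives

$$r(\lambda)\ge(2\pi)^{-d}\min_{|k|\le2}\hat U\int_{|k|<1}\frac{dk}{\lambda+|k|^\alpha}.$$

The right side exceeds $1$ for small $\lambda$ if $d=1$, and for $\lambda=1$ and large $V_0$ in any dimension. Hence $r(\lambda)=1$ for a unique $\lambda$.

The corresponding eigenfunction $\varphi$ lies in every $H^k$ and has $\hat\varphi>0$, so it is $\mathcal{PT}$-symmetric. Each of $\int\varphi^2$, $\int U\varphi$ and $\int\varphi^3\bar\varphi$ is a convolution of positive functions evaluated at $k=0$, and is therefore positive. ∎

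Fix an admissible hump. Let $G$ denote both $(\lambda+\Lambda)^{-1}$ and its kernel, which is positive and integrable. For $\alpha<2$ and $|x|\geq1$,

$$G(x)=c\lambda^{-2}|x|^{-s}+O(|x|^{-s-\alpha}),\qquad c=\frac{2^\alpha\Gamma(s/2)}{\pi^{d/2}|\Gamma(-\alpha/2)|},\tag{2}$$

and this expansion can be differentiated. Indeed, $\hat G=\lambda^{-1}-\lambda^{-2}|k|^\alpha$ plus a remainder whose $j$th derivatives are $O(|k|^{2\alpha-j})$. The standard dyadic estimate for such symbols gives the error term. In particular, $G\rho\le C\rho$.

A high convolution power of $G$ lies in $L^2$. Iteration therefore shows that

$$|u|\le C\,G|u|+C'\quad\Longrightarrow\quad\|u\|_\infty\le C''(\|u\|_2+C').\tag{3}$$

Thus $\varphi=G(U\varphi)$ is bounded, and $|\varphi|\le C\rho$.

The Fredholm alternative defines the reduced resolvent $R$ by

$$(\lambda+\Lambda-U)RF=F-(\varphi,F)\varphi,\qquad(\varphi,RF)=0 .$$

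It is symmetric for $(\cdot,\cdot)$, commutes with $\mathcal{PT}$, and is bounded on $X$ by (3). We have

$$(R-G)F=G\big(URF-(\varphi,F)\varphi\big)=R(UGF)-(\varphi,GF)\varphi .\tag{4}$$

The first form gives $|(R-G)F|\le C\|F\|_X\,\rho$. Hence $|RF|\le C\rho$ whenever $|F|\le\rho$.

Let $\zeta=\ell-ix_1$, where the real number $\ell$ is fixed by $(U\varphi,\zeta)=0$. Set $\tilde Z=R(U\zeta)$ and $Z=\zeta+\tilde Z$. The *ghost coefficient* is the real number

$$D=\big(3|\varphi|^2\varphi-\bar\varphi^3-\omega U,\;Z\big),\qquad\omega=\frac{2\gamma}{\lambda m}.\tag{5}$$

Adding a multiple of $\varphi$ to $Z$ does not change $D$, because $3\gamma-\gamma-2\gamma=0$.

## 3. Symmetry breaking and ghost states

Subscripts $1$ and $2$ on $U,\varphi,\rho,R$ denote translation to the left and right wells. The tunneling rate and overlap are

$$\kappa=((\lambda+\Lambda)\varphi_1,\varphi_2)=(U_1\varphi_1,\varphi_2)=(U_2\varphi_2,\varphi_1),\qquad\sigma=(\varphi_1,\varphi_2).$$

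Both are exactly real, since $\mathcal{PT}\varphi_1=\varphi_2$.

**Theorem 1.** *Let $1<\alpha<2$, $d\ge1$, and let $g_0$ be admissible. There is $\delta>0$ such that the following holds for every $M>1$ and all sufficiently large $L$. One has $\kappa=cm^2L^{-s}(1+O(L^{-\alpha}))$, and there is a critical power*

$$P_c=2\gamma^{-1}\|\varphi\|_2^2\,\kappa\,(1+O(\kappa)).$$

*Up to a constant phase, the solutions of (1) with $|\beta-\lambda|\le\delta$ and a given power $P\in(0,MP_c]$ are exactly the following.*

*(i) A fundamental soliton $(+)$ and a dipole soliton $(-)$. Both are $\mathcal{PT}$-symmetric and have real $\beta=\lambda+\kappa(P/P_c\pm1)+O(\kappa^2)$.*

*(ii) If $P>P_c$, a pair $(\phi,\beta)$, $(\mathcal{PT}\phi,\bar\beta)$. These pairs form a smooth curve that crosses the fundamental branch at $P_c$. Uniformly on $(P_c,MP_c]$,*

$$\Theta=\pm\sqrt{1-P_c^2/P^2}\,(1+O(\kappa)),\qquad\operatorname{Re}\beta=\lambda+2\kappa P/P_c+O(\kappa^2),\tag{6}$$

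$$\boxed{\;\operatorname{Im}\beta=\frac{K+O(L^{-1})}{L^{2d+2\alpha+1}}\,\Theta,\qquad K=\frac{(d+\alpha)c^2m^3}{\lambda\gamma}\,D.\;}\tag{7}$$

*In particular, if $D\neq0$, all states in (ii) are ghosts, and this range contains no true asymmetric soliton.*

The leading terms of (6) are those of the familiar two-mode model. Formula (7) lies beyond that model.

*Proof.* **Step 1: the tail of one well at the other.** Put $h=\lambda mG(L\mathbf e)$ and $\epsilon=s/L$. We claim that, for all $y$,

$$\varphi(y\mp L\mathbf e)=h\big(1\pm i\epsilon\zeta(y)\big)+O\big(L^{-s-2}\langle y\rangle^{s+2}\big).\tag{8}$$

For $|y|>L/2$ this follows from the boundedness of $\varphi$. Otherwise write

$$\varphi(y-L\mathbf e)=\int G(L\mathbf e+y'-y)\,(U\varphi)(y')\,dy'.$$

The region $|y'|>L/4$ contributes an exponentially small amount. On the rest, (2) and $\alpha>1$ give

$$G(L\mathbf e+z)=G(L\mathbf e)(1-\epsilon z_1)+O(L^{-s-2}\langle z\rangle^2).$$

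Now use $\int U\varphi=\lambda m$ and $\int y_1U\varphi=-i\ell\lambda m$. This proves the upper sign in (8), and $\mathcal{PT}$ gives the lower one.

Pairing (8) with $U\varphi$ yields $\kappa=\lambda mh(1+O(L^{-2}))$, and hence the stated asymptotics of $\kappa$. We will also use

$$\|\rho_1\rho_2\|_{L^1\cap L^\infty}\le C\kappa,\qquad|U_1|\rho_2\le C\kappa\rho_1,\qquad|\sigma|\le C\kappa,\qquad\kappa\le CL^{-2}.\tag{9}$$

**Step 2: reduction to two amplitudes.** Let $A=\lambda+\Lambda-V$ and $\mathcal R_0=R_1+R_2-G$. The potential $V-U_1-U_2$ is exponentially small in $L$. Up to its contribution,

$$A\mathcal R_0F=F-\sum_j(\varphi_j,F)\varphi_j-U_2(R_1-G)F-U_1(R_2-G)F.$$

By (4) and (9), the last two terms and the numbers $(\varphi_j,\mathcal R_0F)$ are $O(\kappa)\|F\|_X$. We remove these numbers by subtracting small multiples of $\varphi_1,\varphi_2$, and then sum a Neumann series. This gives an operator $\mathcal R=\mathcal R_0+O(\kappa)$ on $X$ with

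$$A\mathcal RF-F\in\operatorname{span}(\varphi_1,\varphi_2),\qquad(\varphi_j,\mathcal RF)=0.$$

These conditions determine $\mathcal RF$. Indeed, the difference $v$ of two solutions satisfies $(v,F')=(v,A\mathcal RF')=(Av,\mathcal RF')=0$ for all $F'\in X$.

Write

$$\phi=\sqrt\kappa\,\Phi,\qquad\beta=\lambda+\kappa\mu,\qquad\Phi=a\varphi_1+b\varphi_2+v,\qquad(\varphi_j,v)=0.$$

Put $W_j=(V-U_j)\varphi_j$ and

$$\mathcal N(\Phi)=\kappa^{-1}f(\kappa|\Phi|^2)\Phi=|\Phi|^2\Phi+\tfrac12\kappa f''(0)|\Phi|^4\Phi+O(\kappa^2).$$

Then (1) is equivalent to

$$v=\mathcal R\big[aW_1+bW_2+\kappa\mathcal N(\Phi)-\kappa\mu v\big],\tag{10}$$

$$F_j:=\kappa^{-1}(W_j,\Phi)+(\varphi_j,\mathcal N(\Phi))-\mu(\varphi_j,\Phi)=0,\qquad j=1,2.\tag{11}$$

Every solution in the range of the theorem has $\|\Phi\|_X\le C$, by (3). Choose $\delta$ so that $\delta\|\mathcal R\|\le1/2$. Then (10) gives $\|v\|_X\le C\kappa\|\Phi\|_X$, and (11) gives $|\mu|\le C$. It thus suffices to consider $(a,b,\mu)$ in a fixed bounded set.

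On that set, (10) is a contraction for $v$ in the unit ball of $X$. Its solution is $O(\kappa)$ and is smooth in the real and imaginary parts of $a,b,\mu$. Differentiating (10) shows that **the error bounds below also hold for any fixed number of parameter derivatives**. By uniqueness, the reduction respects phase rotations, and

$$F_2(a,b,\mu)=\overline{F_1(\bar b,\bar a,\bar\mu)}.\tag{12}$$

**Step 3: the first nonreal coefficient.** Let $n=|\varphi|^2\varphi$, with translates $n_1,n_2$. If $|F|\le\rho_1$, the second form of (4) gives $(R_2-G)F=O(\kappa)$, and likewise with the wells exchanged. Hence $v=v_1+v_2+O(\kappa^2)$ in $X$, where

$$v_1=R_1\big(bU_1\varphi_2+\kappa|a|^2a\,n_1\big),\qquad v_2=R_2\big(aU_2\varphi_1+\kappa|b|^2b\,n_2\big),$$

and $|v_j|\le C\kappa\rho_j$.

Set $u_1=b\varphi_2+v_1$ and $u_2=a\varphi_1+v_2$. Expanding (11) gives

$$\begin{aligned}F_1={}&-\mu(a+\sigma b)+b+\gamma|a|^2a+\tfrac12\kappa f''(0)|a|^4a\textstyle\int|\varphi|^4\varphi^2\\&+\kappa^{-1}(U_2\varphi_1,u_2)+|b|^2b\,(\varphi_1,n_2)+2|a|^2(n_1,u_1)+a^2(\varphi_1^3,\bar u_1)+O(\kappa^2).\end{aligned}\tag{13}$$

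Here we used $(U_2\varphi_1,v_1)=O(\kappa^3)$. Each omitted part of the cubic term is bounded by a constant times $\kappa^2$, $\kappa\int\rho_1\rho_2$, or $\int\rho_1^2\rho_2^2$.

Let $Z_0=1+RU$. In coordinates centered at the left and right wells respectively, (8) gives

$$u_1\simeq bh(Z_0+i\epsilon Z)+\kappa|a|^2a\,Rn,\qquad u_2\simeq ah(Z_0-i\epsilon Z)+\kappa|b|^2b\,Rn,$$

with errors $O(\kappa L^{-2}\langle y\rangle^{s+2})$. Since $\rho^3\langle y\rangle^{s+2}$ is integrable, these errors contribute $O(\kappa L^{-2})$ to (13).

All the functions now being paired are $\mathcal{PT}$-symmetric, so their pairings are real. By the symmetry of $R$, the coefficients of $i\epsilon h$ in the four terms on the second line of (13) are, in order,

$$-\frac{2h}{\kappa}(U,Z)a-(n,\tilde Z)|b|^2b,\qquad-(n,\zeta)|b|^2b,\qquad2(n,Z)|a|^2b,\qquad-(\bar\varphi^3,Z)a^2\bar b.$$

Consequently

$$F_1=-\mu(a+\sigma b)+b+\gamma|a|^2a+\kappa\Pi(a,b)+i\epsilon h\,\Xi(a,b)+O(\kappa L^{-2}).\tag{14}$$

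Here $\Pi$ is a polynomial in $a,b,\bar a,\bar b$ with bounded **real** coefficients, and

$$\Xi(a,b)=-\frac{2(U,Z)}{\lambda m}a+(n,Z)(2|a|^2-|b|^2)b-(\bar\varphi^3,Z)a^2\bar b .$$

The remainder in (14) vanishes at $a=b=0$.

**Step 4: classification.** Equations (12) and (14) force $|a|$ and $|b|$ to be comparable. After a phase rotation we may write

$$a=re^{\tau+i\vartheta},\qquad b=re^{-\tau-i\vartheta},$$

with $r>0$ and $\tau$ bounded, and $\vartheta$ taken modulo $\pi$. The quotients $E_+=F_1/a$ and $E_-=F_2/b$ extend smoothly to $r=0$, and

$$E_\pm=-\mu+e^{\mp2(\tau+i\vartheta)}+\gamma r^2e^{\pm2\tau}+O(\kappa).$$

The equations $\operatorname{Im}E_\pm=0$ force $\operatorname{Im}\mu$ and $\sin2\vartheta$ to be $O(\kappa)$. Thus $\vartheta$ is near $0$ or $\pi/2$. Put $\varsigma=1$ or $\varsigma=-1$ accordingly.

In each case, the implicit function theorem solves $\operatorname{Im}E_\pm=\operatorname{Re}(E_++E_-)=0$ uniquely for $(\vartheta,\mu)$ as smooth functions of $(r,\tau)$, with

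$$\operatorname{Re}\mu=(\varsigma+\gamma r^2)\cosh2\tau+O(\kappa).$$

By (12) and uniqueness, $\vartheta$ and $\operatorname{Re}\mu$ are even in $\tau$, while $\operatorname{Im}\mu$ is odd. The remaining equation is odd in $\tau$, so it factors:

$$\operatorname{Re}(E_+-E_-)=2\sinh2\tau\,\big(\gamma r^2-\varsigma+O(\kappa)\big)=0.$$

Moreover,

$$P=2\kappa\|\varphi\|_2^2\,r^2\big(\cosh2\tau+O(\kappa)\big).$$

At $\tau=0$ we have $b=\bar a$ and real $\mu$, and $P$ increases strictly with $r$. This gives (i).

The second factor vanishes only for $\varsigma=1$, along a unique smooth even curve $r(\tau)=\gamma^{-1/2}+O(\kappa)$. Define $P_c$ as its power at $\tau=0$. Parity and the derivative bounds give

$$P/P_c-1=(\cosh2\tau-1)(1+O(\kappa)),\qquad\Theta=\tanh2\tau\,(1+O(\kappa)).$$

They also show that $P$ increases strictly with $|\tau|$. This proves the classification and (6).

**Step 5: the imaginary part.** On the asymmetric curve, consider $\operatorname{Im}(\bar aF_1+\bar bF_2)=0$. The tunneling term $\bar ab+\bar ba$ is real and drops out. The terms containing $\sigma$ and $\kappa\Pi$ contribute $O(\kappa^2)$, because $\vartheta$ and $\operatorname{Im}\mu$ are $O(\kappa)$.

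Up to $O(\kappa)$, the amplitudes are real with $ab=1/\gamma$. For such amplitudes, (5) gives

$$a\,\Xi(a,b)-b\,\Xi(b,a)=(a^2-b^2)D/\gamma .$$

It follows that

$$\operatorname{Im}\mu=\epsilon h\gamma^{-1}D\tanh2\tau+O(\kappa L^{-2}).$$

The remainder is odd in $\tau$ and its derivative obeys the same bound, so it is $O(\kappa L^{-2}|\tau|)$. Multiplying by $\kappa$ and using Step 1 proves (7). ∎

## 4. Ghost states versus true asymmetric solitons

We first record how $D$ depends on the data. Let $Y=\{u:\langle x\rangle u\in X\}$ and $N=3|\varphi|^2\varphi-\bar\varphi^3$. Integration by parts in $(U,\zeta)$ turns (5) into

$$D=(N,\zeta)+(N-\omega U,\tilde Z)+\omega\Big(\int g_0-\ell\int g_0^2\Big).\tag{15}$$

**Lemma 1.** *Admissibility persists when $U$ changes little in $Y$. The quantities $\lambda,m,\gamma,\ell$, $\varphi\in Y$ and $\tilde Z\in X$ depend real-analytically on the $\mathcal{PT}$-symmetric potential $U\in Y$. For $d=1$ they are jointly analytic in $U$ and $\alpha\in(1,2]$, including at $\alpha=2$.*

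*Proof.* Since $\alpha>1$, we have $\langle x\rangle G\in L^1$. Thus $G$ is bounded, and analytic in $\lambda$, on both $X$ and $Y$. Approximating $G$ and $U$ by test functions shows that $GU$ is compact on both spaces. The map

$$(u,z)\mapsto\big(u-GUu+zG\varphi,\ (\varphi,u)\big)$$

therefore has index zero. On its kernel, $(\lambda+\Lambda-U)u=-z\varphi$. Pairing with $\varphi$ gives $z=0$, and then $u=0$. So the map is invertible.

The analytic implicit function theorem now applies to $\varphi=GU\varphi$, $(\varphi,\varphi)=1$. The same inverse gives $\tilde Z$. Local uniqueness preserves $\mathcal{PT}$ symmetry and the reality of $\lambda$.

For $d=1$, the multiplier $(\lambda+|k|^\alpha)^{-1}$ and its $k$-derivative are holomorphic in $(\alpha,\lambda)$ near real points with $\alpha>1$, $\lambda>0$, with values in $L^2\cap L^\infty$. Hence $G$ is also holomorphic in $\alpha$ on $X$ and $Y$. ∎

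*Case 1.—Every fractional index and every dimension.*

**Theorem 2.** *Let $1<\alpha<2$, $d\geq1$, and let $g_0$ be admissible. There are an even $q\in C_c^\infty$ and $t_0>0$ such that $g_0+tq$ is admissible for $|t|\le t_0$, and:*

*(a) $D\ne0$ for all but finitely many of these $t$. In particular, arbitrarily small perturbations of $g_0$ support ghost states.*

*(b) For each $M>1$ and all large $L$, there is a $t$ for which the asymmetric pair at $P=MP_c$ has real $\beta$.*

*Proof.* Choose $t_0>|D|/\omega$ and a real even test function $q_1$ of integral one. Put $q=\nu^dq_1(\nu x)$. The change in $U$ is

$$2tg_0q+t^2q^2+it\,\partial_1q.$$

As $\nu\to0$, this tends to zero in $Y$, uniformly for $|t|\le t_0$. The change in $\int g_0^2$ also tends to zero, whereas $\int g_0$ changes by exactly $t$.

By Lemma 1 and (15), the new ghost coefficient converges uniformly to $D+\omega t$. For small fixed $\nu$, it is analytic on $[-t_0,t_0]$ and has opposite signs at the endpoints. This proves (a).

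The estimates of Sec. 3 are uniform on this compact family. The state with $P=MP_c$ and $\Theta>0$ depends continuously on $t$, by the implicit function theorem. By (7), its $\operatorname{Im}\beta$ has opposite signs at $\pm t_0$, which proves (b). ∎

Part (b) shows that the condition $D\neq0$ cannot simply be omitted from Theorem 1.

*Case 2.—The sech well.*

**Theorem 3.** *Let $d=1$ and $g_0=V_0\operatorname{sech}(x/w_0)$, with the mode of Proposition 1.*

*(a) For $V_0=3/2$ and $w_0=1$, the values used in [13], $D>0$ for $\alpha$ near $2$. Moreover, $D$ has only finitely many zeros in each interval $[\alpha_0,2]$ with $\alpha_0>1$.*

*(b) $D\ne0$ on an open subset of full measure of $\{(\alpha,V_0,w_0):1<\alpha<2,\ V_0w_0>1\}$.*

*Proof.* The mode of Proposition 1 depends continuously on the parameters, and so analytically by Lemma 1. It therefore suffices to show that $D>0$ at $(\alpha,V_0,w_0)=(2,3/2,1)$. This is consistent with the disappearance of ghosts at $\alpha=2$, since the factor $c^2$ in $K$ vanishes there.

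Define $\theta\in(-\pi/2,\pi/2)$ by $\cos\theta=\operatorname{sech}x$ and $\sin\theta=\tanh x$. Then

$$U=\tfrac94\cos^2\theta-\tfrac32i\cos\theta\sin\theta .$$

For this Scarf II potential, the only positive eigenvalue of $\partial_x^2+U$ is $\lambda=1$ [19]. Its eigenfunction is $\varphi=e^{-i\theta/2}\cos\theta$. Since (5) is homogeneous of degree three in $\varphi$, we may omit the normalization.

We use $e^{\pm i\theta/2}=\operatorname{sech}^{1/2}x\,(\cosh\frac x2\pm i\sinh\frac x2)$ and the beta integral

$$J(p,t)=\int e^{tx}\operatorname{sech}^px\,dx=\frac{2^{p-1}}{\Gamma(p)}\Gamma\Big(\frac{p+t}2\Big)\Gamma\Big(\frac{p-t}2\Big).$$

At $(p,t)=(\frac32,\frac12)$ they give $m=\int\varphi=J=2\sqrt2$ and $\ell=\partial_tJ/J=\ln2$. Also $(\varphi,\varphi)=\pi/2$ and $\gamma=3\pi/8$. Hence $\omega=\frac32c_0$, where $c_0=\pi/(4\sqrt2)$.

Let $B=1-\partial_x^2-U$. Then $BZ=\zeta$ and $B(\varphi\xi)=-\varphi^{-1}(\varphi^2\xi')'$ for any smooth $\xi$. Take

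$$\xi=\tfrac34\ln\cos\theta-\tfrac18e^{2i\theta},\qquad\text{so that}\qquad\varphi^2\xi'=-\tfrac12\cos^3\theta\sin\theta+i\big(\tfrac34\cos^2\theta-\cos^4\theta\big).$$

One more differentiation gives $B(\varphi\xi)=N-\frac32\varphi$. Since $(\varphi,\zeta)=(U\varphi,\zeta)=0$, we obtain

$$D=(\varphi\xi,\zeta)+\tfrac32\big[-c_0(U,\zeta)+(\varphi-c_0U,\tilde Z)\big].\tag{16}$$

The first two terms can be evaluated exactly. Using $e^{3i\theta/2}=2e^{i\theta/2}\cos\theta-e^{-i\theta/2}$,

$$(\varphi\ln\cos\theta,\zeta)=\partial_p(\ell J-\partial_tJ)\big|_{(3/2,1/2)}=\frac{\sqrt2\,\pi^2}6,$$

$$(\varphi e^{2i\theta},\zeta)=2(\ell J+\partial_tJ)\big|_{(5/2,1/2)}=\frac{8\sqrt2}3.$$

Therefore

$$(\varphi\xi,\zeta)=\sqrt2\Big(\frac{\pi^2}8-\frac13\Big)>1.27,\qquad-c_0(U,\zeta)=c_0\Big(\frac{3\pi}2-\frac92\ln2\Big)>0.88 .$$

It remains to bound the last term in (16). The real Pöschl–Teller operator $-\partial_x^2-\frac94\operatorname{sech}^2x$ has a positive ground state $\chi$, and its second eigenvalue is $-\frac14(\sqrt{10}-3)^2>-0.01$. Since $\operatorname{Re}\varphi>0$, we can add a multiple of $\varphi$ to $\tilde Z$ to make it orthogonal to $\chi$. This leaves (16) unchanged, because $(\varphi-c_0U,\varphi)=0$.

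Multiply $B\tilde Z=U\zeta$ by the conjugate of $\tilde Z$, integrate, and take real parts. This gives

$$0.99\,\|\tilde Z\|_2\le\|U\zeta\|_2 .$$

We have $|U|^2=\frac94\operatorname{sech}^2x+\frac{45}{16}\operatorname{sech}^4x$, together with

$$\int x^2\operatorname{sech}^2x=\frac{\pi^2}6,\qquad\int x^2\operatorname{sech}^4x=\frac{\pi^2-6}9,\qquad\int\bar\varphi U=\frac{14\sqrt2}5 .$$

Thus

$$\|U\zeta\|_2^2=\frac{33}4\ln^22+\frac{11\pi^2}{16}-\frac{15}8<9,\qquad\|\varphi-c_0U\|_2^2=2-\frac{7\pi}5+\frac{33\pi^2}{128}<0.16 .$$

By Cauchy–Schwarz, $|(\varphi-c_0U,\tilde Z)|<1.22$. Hence $D>1.27+\frac32(0.88-1.22)>0$. ∎

*Case 3.—Integer-order diffraction.*

Let $d=1$, $p=-i\partial_x$, and $\langle u,v\rangle=\int\bar uv$. At $\alpha=2$, identity (17) below is an integrated form of the conservation law in [7], written with the operator $p+g$ of [8]. Its use to restrict nonreal eigenvalues is analogous to the linear argument of Klaus and Shaw [20].

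**Theorem 4.** *Let $d=1$, $f(I)=I/(1+SI)$ with $S\ge0$, and let $L$ be arbitrary. For $1<\alpha\le2$, every solution of (1) satisfies*

$$\operatorname{Im}\beta\;\langle\phi,(p+g)\phi\rangle=\operatorname{Im}\big\langle g\phi,(p^2-|p|^\alpha)\phi\big\rangle .\tag{17}$$

*If $\alpha=2$, then $\beta$ is real whenever*

$$\operatorname{Re}\beta>\tfrac14(\sup g-\inf g)^2+\min\{P^2/12,\ 1/S\}.\tag{18}$$

*Proof.* Equation (1) gives $\phi\in H^{1+\alpha}$, and it can be written as

$$(g-p)(p+g)\phi+(p^2-|p|^\alpha)\phi+f(|\phi|^2)\phi=\beta\phi .$$

Take the inner product with $(p+g)\phi$. The first term is real because $g-p$ is symmetric. The term $\langle p\phi,(p^2-|p|^\alpha)\phi\rangle$ is real by Plancherel's theorem. The imaginary part of the nonlinear term is $\frac12\int f(|\phi|^2)(|\phi|^2)'=0$. This proves (17).

Now suppose $\alpha=2$ and $\operatorname{Im}\beta\ne0$. Put $g_*=P^{-1}\int g|\phi|^2$. Then (17) gives $\langle\phi,p\phi\rangle=-Pg_*$, so

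$$\|\phi'\|_2^2=\|(p+g_*)\phi\|_2^2+Pg_*^2\ge\big\||\phi|'\big\|_2^2+Pg_*^2 .$$

Taking the real part of the inner product of (1) with $\phi$ yields

$$P\operatorname{Re}\beta\le\int(g-g_*)^2|\phi|^2+\Big[\int f(|\phi|^2)|\phi|^2-\big\||\phi|'\big\|_2^2\Big].$$

The first integral is $P$ times a variance, so it is at most $\frac14P(\sup g-\inf g)^2$. The bracket is at most $P/S$. It is also at most $P^3/12$, by $f(I)\le I$ and the sharp Gagliardo–Nirenberg inequality $\|u\|_4^4\le3^{-1/2}\|u\|_2^3\|u'\|_2$. Hence (18) fails. ∎

For the exact potential of [13], including $x_0=2$, one has $0<g<1.6$. At $\alpha=2$, every solution with $\operatorname{Re}\beta>0.64+P^2/12$ is therefore a true soliton.

For distant sech wells with $V_0w_0>1$, the eigenvalue at $\alpha=2$ is $\lambda=(V_0-\frac1{2w_0})^2>V_0^2/4$ [19]. Condition (18) then excludes all low-power ghosts near $\lambda$. This is the same regime in which Theorems 1 and 3 produce them for $\alpha<2$.

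## 5. Conclusions and discussions

For distant wells, we have proved the SSB scenario reported in [12,13] and classified all nearby low-power states. The law (7) shows that $\operatorname{Im}\beta$ is proportional to the asymmetry, has order $L^{-2d-2\alpha-1}$, and is independent of the saturation at leading order.

The results address both questions of [13]. Ghost states exist in every dimension and for every $1<\alpha<2$. In one dimension, their absence at $\alpha=2$ in the range (18) comes from the vanishing of the right side of (17). Fractional diffraction does not always force ghosts, as Theorem 2(b) shows.

Theorem 1 can also be compared with published data. If $\beta_\pm$ are the two linear eigenvalues, it places the bifurcation at $\beta_++\frac12(\beta_+-\beta_-)+O(\kappa^2)$. The values $1.3082$ and $1.0615$ in [13] give about $1.4316$, and the bifurcation reported there is at $1.431$.

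Some questions remain. We have not quantified how large $L$ must be, so Theorem 1 is not proved to cover $x_0=2$. Theorem 3 does not decide whether a prescribed index, such as $\alpha=1.5$, belongs to its discrete exceptional set. Stability and continuation to high power are not treated.
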